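\documentclass{amsart}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}

\title[Affine drift of abstract polynomial processes]{A short proof of the affine drift theorem for abstract polynomial processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benth, Detering and Kr\"uhner showed that a polynomial process on an arbitrary set has affine drift once the set is embedded into a dual space. We give a shorter proof. If the constant functions are kept among the test functions, the noise part of the process has an explicit formula that involves neither the drift nor the generator. One conditional expectation then gives both its mean-zero and its martingale property, and the drift comes from the fundamental theorem of calculus. We also identify the exact integrability condition under which these properties pass to the completion of the space of polynomials. The version of the theorem for locally finite actions follows, without its original moment hypothesis.
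\end{abstract}

\maketitle

\section{Introduction}
A process $X$ with values in a set $E$ is polynomial if its conditional expectations are given by a semigroup $T$ on a chosen space of functions, $\E[p(X_{t+h})|\F_t]=T_hp(X_t)$, and $T$ does not raise degrees. The main theorem of Benth, Detering and Kr\"uhner \cite[Theorem 6.6]{BDK} concerns the case where $T$ is strongly continuous on the first order polynomials. It says that a linearised copy $\tilde X$ of $X$ satisfies
$$\tilde X_t=U_t\tilde X_0+\int_0^tU_sb\,ds+R_t,$$
where $U$ is a semigroup, $b$ is a constant vector in a possibly larger space, and $R$ has mean zero.

Our proof starts from the observation that linearising $E$ amounts to choosing an origin. Let $\delta_x$ be evaluation at $x$, and let $\pi(p)$ be the constant term of a first order polynomial $p$. Then $\tilde X_t=\delta_{X_t}-\pi$, and the decomposition above is the telescoping sum
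$$\delta_{X_t}-\pi=T_t^*(\delta_{X_0}-\pi)+(T_t^*\pi-\pi)+(\delta_{X_t}-T_t^*\delta_{X_0}).$$
The second term is the displacement of the origin, so it is the integral of a velocity. The third term is centred by the definition of a polynomial process.

{\em Related literature:}
Polynomial processes in finite dimensions were developed by Cuchiero, Keller-Ressel and Teichmann \cite{CKT} and by Filipovi\'c and Larsson \cite{FL}. Cuchiero and Svaluto-Ferro \cite{CSF} treat Banach state spaces. Keeping the constant $1$ as a coordinate is standard in the moment formulas of these papers, and we use the same device. Our key identity is a form of the classical fact that $s\mapsto T_{t-s}p(X_s)$ is a martingale. Undoing a group to remove a linear drift is the moving frame of Filipovi\'c, Tappe and Teichmann \cite{FTT}. The closed graph argument below is the one behind the Dunford and Gelfand integrals, see Diestel and Uhl \cite[Section II.3]{DU}. Enlarging a space by means of the generator is the extrapolation method, see Engel and Nagel \cite[Section II.5]{EN}. Dawson and Li \cite{DL} use related enlargements for Ornstein--Uhlenbeck processes.

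{\em Main results and comparison with Benth, Detering and Kr\"uhner \cite{BDK}:}
Theorem \ref{t:main} is the affine drift theorem, with the same vector $b$ and the same enlarged space as in \cite{BDK}. We know of no earlier proof other than the one given there. That proof splits the semigroup and its generator into blocks \cite[Lemmas 3.1 and 6.4]{BDK} and defines $R$ by subtracting the drift. It then verifies the mean-zero and martingale properties in two separate computations on the domain of the generator, each of which cancels drift integrals against the off-diagonal block. We need neither the block calculus nor these computations. Both properties are special cases of the identity \eqref{eq:key}, which is proved in one line before any norm or generator is introduced. The same argument covers the locally finite case \cite[Theorem 4.5]{BDK}, which has a separate proof there; see Theorem \ref{t:finite}.

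Two points in the statement of \cite[Theorem 6.6]{BDK} need care. First, it tests $R_t$ against the {\em completion} of the linear polynomials, and its proof takes elements of the completion to be integrable along $X$. This is automatic for a complete norm. For an incomplete norm it can fail, and then the statement as printed can fail too (Example \ref{ex:counter}). We assume only that the expectations in the conclusion exist, so our theorem covers every case in which the printed statement is true. Second, the sense in which $U$ is unique is left open in \cite{BDK}. We prove uniqueness among weak*-continuous extensions, and Remark \ref{r:unique} gives a space on which it holds among all bounded extensions. We use no result of \cite{BDK}.

\subsection{Notations}
The scalar field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and $(\Omega,\mathfrak A,(\F_t)_{t\geq0},P)$ is a filtered probability space. For a linear operator $S$ and a linear functional $y$ we write $S^*y:=y\circ S$. The value of $y$ at $p$ is written $y(p)$; in \cite{BDK} it is also written $p(y)$. A functional-valued process $M$ is a {\em weak*-martingale} if $(M_t(p))_{t\geq 0}$ is a martingale for every $p$. Numbered references to \cite{BDK} are to its arXiv version.

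\section{Polynomial Processes and Their Linearisation}
This section contains the algebraic part of the proof. Polynomials of order two or more play no role, so we recall only the first order part of \cite[Definitions 2.1, 2.3 and 2.4]{BDK}.

\begin{definition}
Let $\PP_1$ be a vector space of $\mathbb F$-valued functions on a non-empty set $E$ that contains the space $\PP_0$ of constants. A {\em polynomial action} is a semigroup $(T_h)_{h\geq0}$ of linear operators on $\PP_1$ such that $T_h\PP_0\subseteq\PP_0$ and $h\mapsto T_hp(x)$ is right-continuous for all $p$ and $x$. An $E$-valued process $X$ is {\em polynomial with action $T$} if, for each $p\in\PP_1$, the process $p(X)$ is adapted, integrable and c\`adl\`ag, and
$$\E[p(X_{t+h})|\F_t]=T_hp(X_t),\qquad t,h\geq0.$$
\end{definition}

We fix such a process. Taking $p=1$ shows that $T_h1=1$. We also fix a vector space complement $\LL$ of $\PP_0$ in $\PP_1$, the {\em linear functions}. Let $\pi$ be the linear functional with $\pi(1)=1$ and kernel $\LL$, and let $\Pi p:=p-\pi(p)1$ be the projection onto $\LL$.

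Throughout, {\em a functional on $\LL$ is extended by zero on the constants}. With this convention, the linearised process of \cite{BDK}, given by $\tilde X_t(\ell)=\ell(X_t)$ for $\ell\in\LL$, is $\delta_{X_t}-\pi$. Moreover, the dual of the compression $T_t^{(1)}:=\Pi T_t|_{\LL}$ is just $y\mapsto T_t^*y$, because $y\circ\Pi=y$ and $(T_t^*y)(1)=0$ whenever $y(1)=0$. We define
\begin{equation}\label{eq:def}
\tilde X_t:=\delta_{X_t}-\pi,\qquad c_t:=T_t^*\pi-\pi,\qquad R_t:=\delta_{X_t}-T_t^*\delta_{X_0}.
\end{equation}
All three functionals vanish on the constants.

\begin{lemma}\label{l:key}
For $0\leq s\leq t$ and $p\in\PP_1$ we have
\begin{align}
\tilde X_t&=T_t^*\tilde X_0+c_t+R_t,\label{eq:dec}\\
\E[R_t(p)|\F_s]&=R_s(T_{t-s}p).\label{eq:key}
\end{align}
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:dec} telescopes. The variable $R_t(p)=p(X_t)-T_tp(X_0)$ is integrable and $\F_t$-measurable, and
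$$\E[R_t(p)|\F_s]=T_{t-s}p(X_s)-T_sT_{t-s}p(X_0)=R_s(T_{t-s}p).\qedhere$$
\end{proof}

\section{Affine Drift for Strongly Continuous Actions}
We now add a norm and prove the main theorem. The following is the setting of \cite[Section 6]{BDK}, except that we do not ask $\PP_1$ to separate points.

\begin{assumption}\label{a:norm}
The space $\PP_1$ carries a norm $\|\cdot\|$ for which $\LL$ is closed and:
\begin{enumerate}
\item $T$ extends to a strongly continuous semigroup of bounded operators, again written $T$, on the completion $V$ of $\PP_1$;
\item each $\delta_x$ is continuous on $\LL$.
\end{enumerate}
\end{assumption}

The functional $\pi$ has closed kernel, so it is continuous. Hence so are $\Pi$ and $\delta_x=\pi+\delta_x\circ\Pi$. We extend all three to $V$. Then $V=\PP_0\oplus\Lb$, and \eqref{eq:def} and \eqref{eq:dec} hold in $V^*$. For $p\in V$, the variable $R_t(p)$ is $\F_t$-measurable, being a pointwise limit of variables $R_t(p_n)$ with $p_n\in\PP_1$.

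Let $G$ be the generator of $T$ on $V$, and give its domain $\DD$ the graph norm $\|p\|+\|Gp\|$. Note that $1\in\DD$ and $G1=0$. We use the following basic facts \cite[Lemma II.1.3 and Theorem II.1.4]{EN}: $G$ is closed, $\DD$ is dense and $T$-invariant, $GT_t=T_tG$ on $\DD$, and
\begin{equation}\label{eq:ftc}
T_tp-p=\int_0^tGT_sp\,ds,\qquad p\in\DD.
\end{equation}
Let $B$ be the dual of $\Lb$, and let $B^+$ be the dual of $\CC:=\DD\cap\Lb$ for the graph norm. Both are Banach spaces. By our convention on constants they are, up to equivalent norms,
$$B=\{y\in V^*:y(1)=0\},\qquad B^+=\{y\in\DD^*:y(1)=0\}.$$
In particular $\tilde X_t,c_t,R_t\in B$.

To speak of the mean of $R_t$ on all of $\Lb$ one needs
\begin{equation}\label{eq:I}
\E[|R_t(\ell)|]<\infty\qquad\text{for all }\ell\in\Lb,\ t\geq0.\tag{I}
\end{equation}
By \eqref{eq:def}, this holds whenever $\delta_{X_t}(\ell)$ is integrable for all $\ell\in\Lb$ and $t\geq 0$, which is what the proof in \cite{BDK} uses. In particular, it holds if $\PP_1$ is complete.

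\begin{theorem}\label{t:main}
Under Assumption \ref{a:norm} the following statements hold.
\begin{enumerate}
\item The space $\CC$ is dense in $\Lb$, and $B^+$ contains $B$ and $b:=\pi\circ G$. The dual semigroup of $T^{(1)}$ has a unique extension to a semigroup $U$ of bounded, weak*-continuous operators on $B^+$.
\item For each $t\geq0$ there is a unique element $\int_0^tU_sb\,ds$ of $B$ whose value at every $p\in\CC$ is $\int_0^t(U_sb)(p)\,ds$, and
$$\tilde X_t=U_t\tilde X_0+\int_0^tU_sb\,ds+R_t.$$
We have $\E[R_t(\ell)]=0$ for all $\ell\in\LL$, and under \eqref{eq:I} for all $\ell\in\Lb$.
\item If \eqref{eq:I} holds and $T$ extends to a group of bounded operators on $V$, then $M_t:=(T^{(1)}_{-t})^*R_t$ is a weak*-martingale in $B$, and $R_t=U_tM_t$.
\item If $\Lb\subseteq\DD$, then $T$ extends to a group of bounded operators, and $B^+=B$ with equivalent norms.
\end{enumerate}
\end{theorem}
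\begin{proof}
{\em The extension.} Since $\DD$ is dense in $V$, the space $\CC=\Pi\DD$ is dense in $\Lb$. Hence restriction embeds $B$ into $B^+$. The functional $b$ is continuous on $\DD$ and $b(1)=0$, so $b\in B^+$. Each $T_t$ is bounded on $\DD$ and fixes $1$, so $U_ty:=y\circ T_t$ is an extension as in (1). It is unique because $B$ separates the points of $\CC$ and is therefore weak*-dense in $B^+$.

{\em The drift.} Applying $\pi$ to \eqref{eq:ftc} gives
$$c_t(p)=\int_0^tb(T_sp)\,ds=\int_0^t(U_sb)(p)\,ds,\qquad p\in\CC.$$
Thus $c_t\in B$ is the required integral, and it is unique since $\CC$ is dense. The decomposition in (2) is now \eqref{eq:dec}.

{\em The remainder.} Under \eqref{eq:I}, the linear map $p\mapsto R_t(p)$ takes $V$ into $L^1(P)$. Its graph is closed, because $p_n\to p$ implies $R_t(p_n)\to R_t(p)$ pointwise on $\Omega$. So it is bounded, and \eqref{eq:key} extends by continuity from $\PP_1$ to $V$. As $R_0=0$, taking $s=0$ in \eqref{eq:key} gives both mean-zero statements. In the group case $M_t=R_t\circ T_{-t}$, so $U_tM_t=R_t$. Taking $p=T_{-t}\ell$ in \eqref{eq:key} gives
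$$\E[M_t(\ell)|\F_s]=R_s(T_{-s}\ell)=M_s(\ell).$$

{\em Bounded generator.} If $\Lb\subseteq\DD$, then $\DD=V$, so the closed operator $G$ is bounded. Hence $T_t=e^{tG}$ extends to $t\in\mathbb R$, and the graph norm is equivalent to $\|\cdot\|$.
\end{proof}

The constant drift can lie outside $B$, see \cite[Example 6.9]{BDK}. Since $b$ is the velocity of the origin, the usual resolvent smoothing shows that this can always be cured by a translation.

\begin{corollary}
Let $\lambda>0$ belong to the resolvent set of $G$. Then there is $v\in B$ such that
$$\tilde X_t-v=U_t(\tilde X_0-v)+\int_0^tU_s(\lambda v)\,ds+R_t,\qquad t\geq0.$$
\end{corollary}
\begin{proof}
Put $\pi':=\lambda\pi\circ(\lambda-G)^{-1}\in V^*$ and $v:=\pi'-\pi$. Then $\pi'(1)=1$, so $v\in B$, and $\pi'\circ G=\lambda\pi'-\lambda\pi=\lambda v$ on $\DD$. Now repeat \eqref{eq:dec} and the drift computation with $\pi'$ in place of $\pi$. The remainder $R$ does not depend on the origin.
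\end{proof}

\begin{remark}\label{r:unique}
On another enlargement of $B$, the extension is unique among all bounded operators. Give the domain $\DD_2$ of $G^2$ the norm $\|p\|_2:=\|p\|+\|Gp\|+\|G^2p\|$. This space is dense in $\DD$ for the graph norm \cite[Proposition II.1.8]{EN}, so $B^+$ embeds into $\DD_2^*$. Let $B^{++}$ be the norm closure of $B$ in $\DD_2^*$. The operators $y\mapsto y\circ T_t$ are bounded on $B^{++}$, and by density they are the only bounded extensions from $B$.

Using \eqref{eq:ftc} twice gives $\|T_hp-p-hGp\|\leq Ch^2\|p\|_2$ for $0\leq h\leq1$, where $C=\sup_{s\leq1}\|T_s\|$. Hence $c_h/h\to b$ in $\DD_2^*$ as $h\searrow0$, and $b\in B^{++}$. The vectors $U_sb$ are the same as before, and $B^{++}=B$ if $G$ is bounded. So Theorem \ref{t:main} also holds with $B^{++}$ in place of $B^+$ and with this form of uniqueness.
\end{remark}

Condition \eqref{eq:I} is necessary for the mean-zero statement on $\Lb$. This is so for any choice of $B^+$ and $b$, since another choice changes $R_t$ only by a deterministic element of $B$. It is also necessary for the martingale statement, since $R_t(\ell)=M_t(T_t\ell)$. We end the section by showing that it does not follow from the other hypotheses.

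\begin{example}\label{ex:counter}
Let $E=l^2$ with unit vectors $e_n$ and coordinate functions $p_n$, $n\geq1$. Let $\LL$ be the linear span of the $p_n$, and put
$$\Big\|c+\sum_n a_np_n\Big\|:=|c|+\Big(\sum_n|a_n|^2\Big)^{1/2},\qquad T_h:=I.$$
Assumption \ref{a:norm} holds, and $\PP_1$ separates points. Let $\varepsilon$ be a symmetric random sign, and let $K$ be independent of $\varepsilon$ with $P(K=n)=2^{-n}$ for $n\geq 1$. Set $X_t:=0$ for $t<1$ and $X_t:=\varepsilon4^Ke_K$ for $t\geq1$. In the natural filtration each $p_n(X)$ is a bounded c\`adl\`ag martingale, so $X$ is polynomial with action $T$. However, for $\ell:=\sum_n2^{-n}p_n\in\Lb$ we get $R_1(\ell)=\varepsilon2^K$, and $\E[2^K]=\infty$.
\end{example}

\section{Affine Drift for Locally Finite Actions}
Finally we deduce the algebraic version of the theorem. In this section $\PP_1$ has no norm and $B$ is the algebraic dual of $\LL$. We write $U_t$ for the action of $T_t^*$ on $B$. The next hypothesis is Assumption (F) of \cite{BDK}.

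\begin{assumption}\label{a:F}
Each $p\in\LL$ lies in a finite-dimensional $T^{(1)}$-invariant subspace $V_p$ of $\LL$.
\end{assumption}

The space $W:=\PP_0\oplus V_p$ is then $T$-invariant. The point evaluations separate the elements of $W$, so they span $W^*$. Hence $T_h|_W\to I$ as $h\searrow0$, and $T|_W$ is a matrix exponential. Therefore $\GG q(x):=\lim_{h\searrow0}(T_hq(x)-q(x))/h$ defines a linear operator on $\PP_1$ that preserves each such $W$, and $T_h=e^{h\GG}$ on $W$. Put
$$b:=\pi\circ\GG\in B,\qquad \mathcal Ay:=y\circ\GG\quad\text{for }y\in B.$$
As in \cite{BDK}, integrals with values in $B$ are defined through their restrictions to these finite-dimensional spaces. The next theorem is \cite[Theorem 4.5]{BDK} without the hypothesis that $\E[\int_0^t|\GG p(X_s)|\,ds]$ be finite.

\begin{theorem}\label{t:finite}
Under Assumption \ref{a:F}, the process
$$M_t:=\tilde X_t-\tilde X_0-\int_0^t(b+\mathcal A\tilde X_s)\,ds$$
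is a weak*-martingale with $M_t(p)=p(X_t)-p(X_0)-\int_0^t\GG p(X_s)\,ds$, and
$$\tilde X_t=U_t\tilde X_0+\int_0^tU_{t-s}b\,ds+\int_0^tU_{t-s}\,dM_s.$$
In particular, $p(X)$ is a semimartingale for all $p\in\PP_1$.
\end{theorem}
\begin{proof}
The formula for $M_t(p)$ holds because $b+\mathcal A\tilde X_s=\delta_{X_s}\circ\GG$. Now fix $W$, restrict all functionals to it, and put $A:=(\GG|_W)^*$. Theorem \ref{t:main} applies to $W$ with any norm. It shows that $c_t=\int_0^tU_{t-s}b\,ds$ and that $N_t:=e^{-tA}R_t$ is a martingale in $W^*$. This martingale is c\`adl\`ag and starts at $0$. Inserting $\delta_{X_t}=e^{tA}(\delta_{X_0}+N_t)$ into the formula for $M$ and integrating by parts, we get
$$M_t=e^{tA}N_t-\int_0^tAe^{rA}N_r\,dr=\int_0^te^{rA}\,dN_r.$$
Since $\E[\|N_r\|]\leq\E[\|N_t\|]$ for $r\leq t$, the process $M$ is integrable, and Fubini's theorem gives
$$\E[M_t-M_s|\F_s]=\Big(e^{tA}-e^{sA}-\int_s^tAe^{rA}\,dr\Big)N_s=0,\qquad s\leq t.$$
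Finally, $\int_0^te^{(t-s)A}\,dM_s=e^{tA}N_t=R_t$ on every $W$. So the integral $\int_0^tU_{t-s}\,dM_s$ exists in $B$ and equals $R_t$, and the claimed representation is \eqref{eq:dec}.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BDK} F.~E. Benth, N.~Detering and P.~Kr\"uhner, \emph{Abstract polynomial processes}, arXiv:2010.02483, 2020.
\bibitem{CKT} C.~Cuchiero, M.~Keller-Ressel and J.~Teichmann, \emph{Polynomial processes and their applications to mathematical finance}, Finance Stoch. \textbf{16} (2012), 711--740.
\bibitem{CSF} C.~Cuchiero and S.~Svaluto-Ferro, \emph{Infinite dimensional polynomial processes}, arXiv:1911.02614, 2019.
\bibitem{DL} D.~A. Dawson and Z.~Li, \emph{Non-differentiable skew convolution semigroups and related Ornstein--Uhlenbeck processes}, arXiv:math/0606620.
\bibitem{DU} J.~Diestel and J.~J. Uhl, \emph{Vector Measures}, Mathematical Surveys 15, American Mathematical Society, 1977.
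\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Graduate Texts in Mathematics 194, Springer, 2000.
\bibitem{FL} D.~Filipovi\'c and M.~Larsson, \emph{Polynomial diffusions and applications in finance}, Finance Stoch. \textbf{20} (2016), 931--972.
\bibitem{FTT} D.~Filipovi\'c, S.~Tappe and J.~Teichmann, \emph{Jump-diffusions in Hilbert spaces: existence, stability and numerics}, Stochastics \textbf{82} (2010), 475--520.
\end{thebibliography}

\end{document}
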